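\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mf}{\mathfrak}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

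\title{\bfseries Higher depth determinants and\\ Milnor-Selberg zeta functions in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurokawa, Wakayama and Yamasaki factored the higher depth determinants of the Laplacian on a compact hyperbolic surface into multiple gamma functions and an Euler product. We determine all compact locally symmetric manifolds of non-compact type for which such a factorization exists: either the rank is one, or the rank is odd and all root multiplicities are even. We also determine the larger class for which the gamma factor alone is a product of multiple gamma functions. For every compact locally symmetric manifold of non-compact type, we obtain a Milnor-Selberg zeta function with an analytic continuation, a functional equation and an Euler product built from Bessel functions.

\smallskip\noindent
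\textbf{2020 Mathematics Subject Classification:} {\it Primary} 11M36, {\it Secondary} 11F72, 58J52.
\end{abstract}

\tableofcontents

\section{Introduction}

Milnor's gamma functions (\cite{M}) arise when the Hurwitz zeta function is differentiated at a negative integer instead of at the origin. In 2010, Kurokawa, Wakayama and Yamasaki (\cite{KWY}) applied this construction to the spectrum of a compact hyperbolic surface, and found that the resulting higher depth determinants still split into a gamma factor and an Euler product.

This paper finds the exact range of their theorem among compact locally symmetric manifolds of non-compact type. Let $X=G/K$ be a Riemannian symmetric space of non-compact type, of dimension $n$ and rank $\ell$, where $G$ is the identity component of the isometry group. We allow $X$ to be reducible. Let $\Sigma\subset\mf a^*\simeq\bR^\ell$ be the restricted root system, $m_\alpha$ the multiplicities, $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$ and $\rho_0=|\rho|$. Let $\G\subset G$ be a torsion-free co-compact lattice and $V$ the volume of $\G\backslash X$. Write the eigenvalues of the Laplacian $\Delta$ on $\G\backslash X$ as $\rho_0^2+r_j^2$. The determinant of depth $r\in\bN$ is defined by
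\[
 \log\D_{\G,r}(t):=-\frac{\p}{\p w}\sum_{j=0}^\infty(r_j^2+t^2)^{-w}\Big|_{w=1-r}\qquad(t>\rho_0),
\]
where the series is continued meromorphically in $w$.

Two definitions are convenient for stating the known case. Let $\G_k(z)$ be the Barnes multiple gamma function, so that $\log\G_k(z)$ is the derivative of $\sum_{j\ge0}\binom{j+k-1}{k-1}(z+j)^{-w}$ at $w=0$. A function of large $t>0$ is of {\it Barnes type} if it is a finite product
\[
 e^{q_0(t)}\prod_{j}\G_{k_j}(a_jt+b_j)^{q_j(t)}\qquad(a_j>0,\ b_j\in\bC,\ q_j\in\bC[t]).
\]
It is of {\it Dirichlet type} if it has the form
\begin{equation}\label{def:Dir}
 \exp\Bigl(\sum_{j=0}^Nt^j\sum_{k=1}^\infty a_{j,k}e^{-y_kt}\Bigr)\qquad(0<y_1<y_2<\cdots\to\infty),
\end{equation}
with series that converge absolutely for large $t$. Any finite product of the poly-Selberg zeta functions of \cite{KWY}, with polynomial exponents, is of Dirichlet type. For $X=\bH^2$ and $t=s-\frac12$, the main theorem of \cite{KWY} writes $\D_{\G,r}$ as a function of Barnes type times a function of Dirichlet type. The second factor, the Milnor-Selberg zeta function, continues to a slit plane and has a functional equation. The case $r=1$ goes back to \cite{DP,Sa,V}.

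Our answer for general $X$ is expressed by the root system
\[
 R:=\{\alpha\in\Sigma\,|\,m_\alpha\text{ is odd}\}.
\]

\begin{thm}\label{thm:main}
Let $r\ge1$.

$(\mathrm{i})$ The function $\D_{\G,r}$ is the product of a function of Barnes type and a function of Dirichlet type if and only if
\begin{equation}\tag{A}\label{A}
 \ell=1,\quad\text{or}\quad \ell\text{ is odd and }R=\emptyset.
\end{equation}

$(\mathrm{ii})$ There are $c>0$ and a function $B$ of Barnes type such that $\D_{\G,r}(t)=B(t)(1+O(e^{-ct}))$ as $t\to+\infty$ if and only if
\begin{equation}\tag{B}\label{B}
 R=\emptyset,\quad\text{or}\quad \ell\text{ is odd and }R\text{ is of type }A_1\text{ or }A_2.
\end{equation}
\end{thm}

For example, \eqref{A} holds for $SL_{2k}(\bC)/SU(2k)$, $SU^*(4k)/Sp(2k)$ and $(\bH^3)^3$. The spaces $\bH^2\times\bH^3\times\bH^3$ and $SL_3(\bR)/SO(3)\times\bH^3$ satisfy \eqref{B} but not \eqref{A}. Both conditions fail for $(\bH^2)^k$ with $k\ge2$ and for $SL_k(\bR)/SO(k)$ with $k\ge3$.

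The analytic assertions of \cite{KWY} have counterparts for every $X$. Let $\mu(\lambda)d\lambda$ be the Plancherel measure on $\mf a^*$, normalized by \eqref{for:heat}. Define the gamma factor and the Milnor-Selberg zeta function by
\begin{equation}\label{def:phi}
 \log\phi_r(t):=-\frac{\p}{\p w}\int_{\mf a^*}\frac{\mu(\lambda)d\lambda}{(|\lambda|^2+t^2)^{w}}\Big|_{w=1-r},
 \qquad \D_{\G,r}(t)=\phi_r(t)^VZ_{\G,r}(t).
\end{equation}
Put $L:=\min_{\alpha\in R}(\frac12m_\alpha+\frac14m_{\alpha/2})|\alpha|$, with $L=\infty$ if $R=\emptyset$. The role of the multiple sine functions is played by
\begin{equation}\label{def:S}
 \log S_r(t):=2\pi i^{\ell+1}\int_0^t(t^2-x^2)^{r-1}x^{\ell-1}\cM(x)dx,\qquad
 \cM(x):=\int_{|\omega|=1}\mu(ix\omega)d\omega.
\end{equation}
Finally, let $\Omega:=\bC\setminus(-\infty,-L]$ if $\ell$ is odd and $\Omega:=\bC\setminus(-\infty,0]$ if $\ell$ is even.

\begin{thm}\label{thm:general}
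Let $X$ be arbitrary and $r\ge1$.

$(\mathrm{i})$ The function $Z_{\G,r}$ continues analytically along every path in $\Omega\setminus\{\pm ir_j\}$. For small $t$ with $\Im t<0$, every branch satisfies
\begin{equation}\label{for:feZ}
 Z_{\G,r}(e^{\pi i}t)=e^{2\pi id_0t^{2r-2}}S_r(t)^{-V}Z_{\G,r}(t),
\end{equation}
where $d_0\ge0$ is the multiplicity of the eigenvalue $\rho_0^2$.

$(\mathrm{ii})$ It has an Euler product over the primitive conjugacy classes of $\G$, given by \eqref{for:Euler} and \eqref{for:local}. The abscissa of absolute convergence is $\rho_0$.

$(\mathrm{iii})$ The factor of Barnes type in Theorem~\ref{thm:main}, when it exists, is $\phi_r^V$. The function $Z_{\G,r}$ is of Dirichlet type if and only if \eqref{A} holds. The same condition is necessary and sufficient for $Z_{\G,1}$ to be meromorphic on $\bC$.
\end{thm}

In particular, if $\ell$ is odd and $R=\emptyset$, then $Z_{\G,1}$ is an entire function of Dirichlet type whose zeros are exactly the points $\pm ir_j$. All but finitely many of them lie on the line $\Re t=0$.

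Let us compare this with earlier work. In rank one and depth one the factorization is classical (\cite{G,Ku,BO}), and in rank one the passage to higher depth follows the pattern of \cite{KWY}. The new content of Theorem~\ref{thm:main} lies in higher rank, above all in the necessity of the two conditions, which I have not found in the literature even for $r=1$. Higher depth determinants have also been computed for spheres (\cite{Y}) and for the Lax-Phillips operator of a hyperbolic surface with cusps (\cite{FJS}). At depth one, an expansion of the determinant as a product over conjugacy classes is due to Deitmar (\cite[Theorem~4.9]{D1}). The meromorphic zeta functions of higher rank in \cite{MS,D2,Sh} come from alternating sums in which many conjugacy classes cancel. For the scalar Laplacian every class contributes, and our argument uses the positivity of these contributions. The continuation of $\phi_r$ to $\Omega$ follows the treatment of the resolvent in \cite{St} (see also \cite{MV}), and residue calculations with $\mu$ in rank two appear in \cite{HPP}. The second alternative in \eqref{A} is familiar from Huygens' principle (\cite{OS}). As in \cite{KWY}, groups with torsion or cusps are not considered.

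The paper is arranged as follows. Section~\ref{sec:det} constructs the determinants and recalls Bismut's formula for orbital integrals. Section~\ref{sec:gamma} treats the gamma factor. We show that it is unique, evaluate it under \eqref{B}, and exclude all other spaces by taking two successive residues of $\mu$. Section~\ref{sec:zeta} treats $Z_{\G,r}$. There the obstruction is a conjugacy class whose closed geodesics sweep out a manifold of even dimension.

We write $\bN$ and $\bN_0$ for the positive and non-negative integers, and put $\lambda_\alpha:=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$, the inner product being extended bilinearly. Standard facts on symmetric spaces and spherical functions are taken from \cite{H,GV}.

\section{Higher depth determinants}\label{sec:det}

\subsection{Existence and factorization}

The heat kernel of $\Delta-\rho_0^2$ on $X$ is
\begin{equation}\label{for:heat}
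 H_u(x,y)=\int_{\mf a^*}e^{-u|\lambda|^2}\varphi_\lambda(x,y)\mu(\lambda)d\lambda,
\end{equation}
where $\varphi_\lambda$ is the spherical function. Put $h(u):=H_u(x,x)$. The trace formula reads
\begin{equation}\label{for:trace}
 \sum_je^{-ur_j^2}=Vh(u)+\theta(u),\qquad \theta:=\sum_{[\g]\ne1}O_\g,\qquad
 O_\g(u):=\int_{\G_\g\backslash X}H_u(x,\g x)dx>0.
\end{equation}
Here $[\g]$ runs over conjugacy classes and $\G_\g$ is the centralizer. Let $l_\g:=\min_xd(x,\g x)$. This is positive for $\g\neq1$, and only finitely many classes have $l_\g$ below a given bound. Since $X$ has non-positive curvature, $H_u(x,y)\le(4\pi u)^{-n/2}e^{\rho_0^2u-d(x,y)^2/4u}$. Orbits of $\G$ grow at most exponentially, so for $0<y'<y$ we get
\begin{equation}\label{for:tail}
 \sum_{l_\g\ge y}O_\g(u)=O(e^{-y'^2/4u})\qquad(u\downarrow0).
\end{equation}
Hence $h(u)$, like the heat trace, has an asymptotic expansion in the powers $u^{k-n/2}$, $k\in\bN_0$. Moreover $\theta(u)\sim e^{\rho_0^2u}$ as $u\to\infty$, because $h$ is decreasing.

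\begin{lem}\label{lem:exist}
The functions $\D_{\G,r}$ and $\phi_r$ are well defined. For each $T>0$, the differences
\begin{gather*}
 \log\D_{\G,r}(t)-\sum_{r_j^2<T}(r_j^2+t^2)^{r-1}\log(r_j^2+t^2),\\
 \log\phi_r(t)-\int_{|\lambda|^2<T}(|\lambda|^2+t^2)^{r-1}\log(|\lambda|^2+t^2)\mu(\lambda)d\lambda
\end{gather*}
are holomorphic functions of $z=t^2$ in $\Re z>-T$. For $t>\rho_0$,
\begin{equation}\label{for:logZ}
 \log Z_{\G,r}(t)=(-1)^r(r-1)!\int_0^\infty u^{-r}e^{-t^2u}\theta(u)du,
\end{equation}
and this is $O(e^{-ct})$ as $t\to+\infty$ for some $c>0$.
\end{lem}
\begin{proof}
We argue as in \cite[Lemma~2.1]{KWY}. Remove the spectrum below $T$ from $\sum e^{-ur_j^2}$ or from $h(u)$. The remainder $\vartheta(u)$ is $O(e^{-Tu})$ at infinity and has an expansion in powers of $u^{1/2}$ at $0$. Subtracting terms of this expansion on $(0,1)$, we see that $\int_0^\infty u^{w-1}e^{-zu}\vartheta(u)du$ is meromorphic in $w$ with at most simple poles, and holomorphic in $\Re z>-T$. After division by $\G(w)$ it is regular at $w=1-r$, and its value there is a polynomial in $z$. This gives the first two claims. The Mellin transform of $e^{-t^2u}\theta(u)$ is entire, and $1/\G(w)$ has derivative $(-1)^{r-1}(r-1)!$ at its zero $1-r$. This gives \eqref{for:logZ}. The last claim follows from $\theta(u)\le Ce^{\rho_0^2u-c'/u}$.
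\end{proof}

\subsection{Orbital integrals}

Let $\mf g=\mf p\oplus\mf k$ be the Cartan decomposition, and let $M$, with Lie algebra $\mf m$, be the centralizer of $\mf a$ in $K$. An element $\g\in\G$ is conjugate in $G$ to $e^ak^{-1}$ with $a\in\mf p$, $k\in K$, $\Ad(k)a=a$ and $|a|=l_\g$; we replace it by this element. Its centralizer $\mf z(\g)=\mf p(\g)\oplus\mf k(\g)$ is contained in $\mf z_0:=\ker\ad a$. Denote its orthogonal complement in $\mf z_0$ by $\mf p'\oplus\mf k'$. The set $X_\g$ on which $d(x,\g x)=l_\g$ is a submanifold of dimension $n_\g:=\dim\mf p(\g)$. Put $v_\g:=\mathrm{vol}(\G_\g\backslash X_\g)$ and $z_\g:=\dim\mf z(\g)$.

Bismut's formula (\cite[Theorem~6.1.1]{B}, for the trivial bundle at time $2u$) states that
\begin{equation}\label{for:Bismut}
 O_\g(u)=\frac{v_\g e^{-\kappa u}}{(4\pi u)^{z_\g/2}}\int_{\mf k(\g)}J_\g(Y)e^{-(l_\g^2+|Y|^2)/4u}dY.
\end{equation}
Here $\kappa$ is the squared norm of the half sum of the positive roots of $\mf m$. With $\hat A(T):=\det^{1/2}\frac{T/2}{\sinh(T/2)}$, the integrand is
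\begin{align*}
 J_\g(Y):={}&\bigl|\det(1-\Ad\g)|_{\mf z_0^\perp}\bigr|^{-1/2}\,
 \frac{\hat A(i\ad Y|_{\mf p(\g)})}{\hat A(i\ad Y|_{\mf k(\g)})}\\
 &\times\biggl[\frac{\det(1-e^{-i\ad Y}\Ad k^{-1})|_{\mf k'}}
 {\det(1-\Ad k^{-1})|_{\mf p'\oplus\mf k'}\,\det(1-e^{-i\ad Y}\Ad k^{-1})|_{\mf p'}}\biggr]^{1/2},
\end{align*}
the square root being positive at $Y=0$. The operator $i\ad Y$ has real eigenvalues and commutes with $\Ad k$, whose eigenvalues on $\mf p'\oplus\mf k'$ are unimodular and different from $1$. Hence $J_\g$ is real analytic on $\mf k(\g)$ and $|J_\g(Y)|\le Ce^{C|Y|}$.

\section{Gamma factors $\phi_r(t)$}\label{sec:gamma}

\subsection{The Plancherel density}

By a {\it block of degree $N$} we mean a function $g$ of one of the following two kinds.
\begin{itemize}
\item An even polynomial of degree $N$ with positive leading coefficient.
\item A function $P(x)\coth\pi(x-ib)$, where $2b\in\bN$ and $P$ is an odd polynomial of degree $N$ with positive leading coefficient, such that $p(y):=i^{-N}P(iy)$ vanishes on $(b+\bZ)\cap[0,b)$ and $p(b)>0$. We call this a {\it polar block with parameter $b$}.
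\end{itemize}
A polar block is even, its poles are imaginary, and those nearest to $0$ are $\pm ib$. From $g(iy)=i^{N+1}p(y)\cot\pi(b-y)$ we get
\begin{equation}\label{for:sign}
 \lim_{y\to b}(b-y)g(iy)=(-1)^{(N+1)/2}p(b)/\pi.
\end{equation}
For every block and fixed real $y$, the ratio $g(x+iy)/|x|^N$ has the same positive limit as $x\to\pm\infty$.

A {\it density} on a Euclidean space is a finite product $f(\lambda)=c\prod_jg_j(\lambda_{\alpha_j})$, where $c\in\bR^\times$, the $g_j$ are blocks of degrees $N_j$, and the $\alpha_j$ are pairwise non-proportional vectors. We put $\sgn f:=\sgn c$ and $\deg f:=\sum N_j$. Let $L(f)$ be the minimum of $b_j|\alpha_j|$ over the polar blocks. The spherical mean
\[
 \cM_f(x):=\int_{|\omega|=1}f(ix\omega)d\omega
\]
is even and holomorphic outside $\{x\in\bR\,|\,|x|\ge L(f)\}$.

Let $\Sigma_*:=\{\alpha\in\Sigma\,|\,2\alpha\notin\Sigma\}$. This is a reduced root system containing $R$. For $\alpha\in\Sigma_*$ put $b_\alpha:=\frac12m_\alpha+\frac14m_{\alpha/2}$, $a_\alpha:=\frac12+\frac14m_{\alpha/2}$, $N_\alpha:=m_\alpha+m_{\alpha/2}$ and
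\[
 p_\alpha(y):=y\prod_{j=1}^{2b_\alpha-1}(y+b_\alpha-j)\prod_{j=1}^{2a_\alpha-1}(y+a_\alpha-j),\qquad
 P_\alpha(x):=i^{N_\alpha}p_\alpha(-ix).
\]
The polynomial $p_\alpha$ vanishes on $(b_\alpha+\bZ)\cap[0,b_\alpha)$ and is positive on $[b_\alpha,\infty)$. The Gindikin-Karpelevich formula, in the form given in \cite[\S1.3]{HPP}, says that
\begin{equation}\label{for:GK}
 \mu(\lambda)=c\prod_{\alpha\in\Sigma_*,\,\alpha>0}g_\alpha(\lambda_\alpha),\qquad
 g_\alpha(x):=\begin{cases}P_\alpha(x)\coth\pi(x-ib_\alpha)&(\alpha\in R),\\ P_\alpha(x)&(\alpha\notin R),\end{cases}
\end{equation}
with $c>0$. So $\mu$ is a density of degree $n-\ell$, with $L(\mu)=L$ and $\cM_\mu=\cM$. It follows that $\log S_r$ is holomorphic outside $\{t\in\bR\,|\,|t|\ge L\}$, and that
\begin{equation}\label{for:Sprop}
 \log S_r(-t)=(-1)^\ell\log S_r(t),\qquad
 \Bigl(\frac1{2t}\frac d{dt}\Bigr)^r\log S_r(t)=\pi i^{\ell+1}(r-1)!\,t^{\ell-2}\cM(t).
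\end{equation}

\subsection{Functional equation and uniqueness of $\phi_r(t)$}

\begin{prop}\label{prop:fe}
The function $\log\phi_r$ extends holomorphically to $\Omega$ and satisfies
\begin{equation}\label{for:fephi}
 \log\phi_r(-t)=\log\phi_r(t)+\log S_r(t)\qquad(\Im t<0).
\end{equation}
It has polynomial growth in the region $|\arg t|\le\frac34\pi$, $|t|\ge1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:exist}, $\log\phi_r$ is holomorphic in $\Re t>0$ and continuous up to the imaginary axis. For $k>0$ the same lemma gives
\[
 \log\phi_r(ik)-\log\phi_r(-ik)=2\pi i\int_{|\lambda|<k}(|\lambda|^2-k^2)^{r-1}\mu(\lambda)d\lambda=\log S_r(-ik).
\]
Define $\log\phi_r(t)$ as $\log\phi_r(-t)+\log S_r(-t)$ in the second quadrant and as $\log\phi_r(-t)-\log S_r(t)$ in the third. By Morera's theorem this is a holomorphic extension to $\bC\setminus(-\infty,0]$, and \eqref{for:fephi} holds. If $\ell$ is odd, the two expressions coincide by \eqref{for:Sprop}. The function then extends across $(-L,0)$, and also to $0$, near which it is bounded.

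For large $N$ and $t>0$, differentiation in \eqref{def:phi} and the substitution $\lambda\mapsto\sqrt t\lambda$ give
\[
 \Bigl(\frac1{2t}\frac d{dt}\Bigr)^N\log\phi_r(t)
 =c_Nt^{\ell/2+r-1-N}\int_{\mf a^*}(|\lambda|^2+t)^{r-1-N}\mu(\sqrt t\lambda)d\lambda
\]
with a constant $c_N$. For $|\arg t|\le\frac34\pi$ we have $|\mu(\sqrt t\lambda)|\le C(1+|\sqrt t\lambda|)^{n-\ell}$ by \eqref{for:GK}. The right side is thus holomorphic and of polynomial growth in the stated region. Now integrate $N$ times.
\end{proof}

The next statement, a form of Watson's uniqueness theorem, shows that no other choice of gamma factor is possible.

\begin{prop}\label{prop:unique}
If $B$ is of Barnes type and $\D_{\G,r}(t)=B(t)(1+O(e^{-ct}))$ as $t\to+\infty$, with $c>0$, then $B=\phi_r^V$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:exist}, a suitable branch of $F:=V\log\phi_r-\log B$ decays exponentially on the positive axis. For large $t_0$, it is holomorphic and of polynomial growth in $|\arg(t-t_0)|\le\frac34\pi$, by Proposition~\ref{prop:fe} and Stirling's formula for $\G_k$. So for large $N$ the function $f(s):=(1+s)^{-N}F(t_0+s^{3/2})$ is bounded in $\Re s\ge0$ and is $O(e^{-c's^{3/2}})$ for $s>0$. For any $A>0$, the function $e^{As}f(s)$ is bounded on the positive axis and on the imaginary axis. The Phragm\'en-Lindel\"of principle, applied to the two quadrants and then to the half plane, yields $|e^{As}f(s)|\le\sup|f|$. Letting $A\to\infty$, we get $f=0$.
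\end{proof}

\subsection{Expressions by multiple gamma functions}

Suppose first that $R=\emptyset$. Then $\mu$ is a polynomial, and $h(u)$ is a finite sum $\sum_{j\ge0}c_ju^{-\ell/2-j}$.

Suppose next that $\ell$ is odd and $R$ is of type $A_1$ or $A_2$. Multiplying the metric by a constant only rescales $t$ and $\log\phi_r$ and adds a polynomial. We may therefore assume that $|\beta|=1$ for $\beta\in R$. Choose $b\in\{\frac12,1\}$ congruent to $b_\beta$ modulo $1$, and put $T_b(x):=\coth\pi(x-ib)$. In type $A_2$ we have $T_b(x)=\tanh\pi x$, and we use the identity
\[
 \tanh x\,\tanh y\,\tanh(x+y)=\tanh x+\tanh y-\tanh(x+y).
\]
In both types, $\mu$ is then a sum of terms $Q(\lambda)\lambda_\beta T_b(\lambda_\beta)$ with $\beta\in R$ and $Q$ a polynomial. Integration over $\beta^\perp$, which has even dimension, gives a finite sum
\begin{equation}\label{for:hred}
 h(u)=\sum_{j\in\bN_0}\ \sum_{m\ge1\text{ odd}}c_{j,m}u^{-j}\int_0^\infty e^{-ux^2}x^mT_b(x)dx.
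\end{equation}
Define polynomials $\alpha_{r,k}(t)$ by the following identity in $y$:
\begin{equation}\label{def:alpha}
 \sum_{k\ge1}\alpha_{r,k}(t)\binom{y-b+k-1}{k-1}
 =-2\sum_{j,m}c_{j,m}i^{m+1}\frac{(-1)^j(r-1)!}{(r+j-1)!}y^m(t^2-y^2)^{r+j-1}.
\end{equation}

\begin{thm}\label{thm:Barnes}
Under \eqref{B}, the function $\phi_r$ is of Barnes type. More precisely:

$(\mathrm{i})$ If $R=\emptyset$ and $\ell$ is odd, then
\begin{equation}\label{for:phipoly}
 \log\phi_r(t)=(-1)^r(r-1)!\sum_jc_j\G\bigl(1-r-j-\tfrac\ell2\bigr)t^{\ell+2j+2r-2}.
\end{equation}
If $R=\emptyset$ and $\ell$ is even, then $\log\phi_r\in\bC[t]+\bC[t]\log t$.

$(\mathrm{ii})$ In the remaining cases, with the above normalization, there is a polynomial $q$ such that
\[
 \phi_r(t)=e^{q(t)}\prod_k\G_k(t+b)^{\alpha_{r,k}(t)}.
\]
\end{thm}

For the proof we evaluate the moment functions
\[
 F_m(w,t):=\int_0^\infty(x^2+t^2)^{-w}x^mT_b(x)dx.
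\]
The case $b=\frac12$ is treated in \cite[\S3.1]{KWY} by contour integration. We write $\equiv$ for equality modulo $\bC[t]$.

\begin{lem}\label{lem:moment}
For odd $m\geq1$, the function $F_m$ is regular at $w=0$, we have $F_m(0,t)\equiv0$, and
\[
 \p_wF_m(0,t)\equiv2i^{m+1}\frac{\p}{\p w}\sum_{y\in b+\bN_0}y^m(t+y)^{-w}\Big|_{w=0}.
\]
\end{lem}
\begin{proof}
Let $m=2k+1$ and $E:=T_b-1$, which decays exponentially. The first two claims follow from
\[
 F_m(w,t)=\frac{k!\,t^{m+1-2w}}{2(w-1)\cdots(w-k-1)}+\int_0^\infty(x^2+t^2)^{-w}x^mE(x)dx.
\]
Dividing $x^{2k}$ by $x^2+t^2$, we also obtain
\[
 \p_t\p_wF_m(0,t)\equiv2(-1)^kt^m\Bigl(\log t-\int_0^\infty\frac{xE(x)}{x^2+t^2}dx\Bigr).
\]
Let $\psi=\G'/\G$. By Binet's formula, the bracket is $\psi(t+\frac12)$ if $b=\frac12$ and $\psi(t+1)-\frac1{2t}$ if $b=1$. On the other hand, in terms of the Hurwitz zeta function,
\[
 \p_t\sum_yy^m(t+y)^{-w}=-w\sum_{j=0}^m\binom mj(-t)^{m-j}\zeta(w+1-j,t+b).
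\]
Its $w$-derivative at $0$ is $\equiv-t^m\psi(t+b)$, since the terms with $j\ge1$ give Bernoulli polynomials. Comparing the two results and integrating in $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Barnes}]
Let $\zeta_X(w,t)$ be the integral in \eqref{def:phi}. If $R=\emptyset$, it equals $\sum_jc_j\G(w-\frac\ell2-j)\G(w)^{-1}t^{\ell+2j-2w}$. This gives (i), and $t=\G_1(t+1)/\G_1(t)$ is of Barnes type. In case (ii), \eqref{for:hred} gives
\[
 \zeta_X(w+1-r,t)=\sum_{j,m}c_{j,m}\frac{\G(w+1-r-j)}{\G(w+1-r)}\sum_{k=0}^{r+j-1}\binom{r+j-1}kt^{2(r+j-1-k)}F_{m+2k}(w,t).
\]
The quotient of gamma functions is regular at $w=0$, with value $(-1)^j(r-1)!/(r+j-1)!$. Apply Lemma~\ref{lem:moment} and \eqref{def:alpha}.
\end{proof}

\begin{example}
For a hyperbolic surface of genus $g$, the only coefficient in \eqref{for:hred} is $c_{0,1}=2(g-1)/V$. The right side of \eqref{def:alpha} is $4(g-1)V^{-1}y(t^2-y^2)^{r-1}$, which reproduces the exponents of \cite{KWY}.
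\end{example}

\subsection{Necessity of the condition (B)}

For real $x$ we write $[F](x):=F(x+i0)-F(x-i0)$. The following proposition is proved in Subsection~\ref{ssec:jump}.

\begin{prop}\label{prop:jump}
Let $\ell\ge2$ and $R\ne\emptyset$.

$(\mathrm{i})$ There are $L'\in(0,\infty]$ and a function $\cN\ne0$, holomorphic outside $\{x\in\bR\,|\,|x|\ge L'\}$, such that for all $x>L$ close to $L$,
\begin{equation}\label{for:jumpM}
 [\cM](x)=4\pi i\,x^{2-\ell}(x^2-L^2)^{(\ell-3)/2}\cN\bigl(\sqrt{x^2-L^2}\bigr).
\end{equation}
In particular, $\cM$ is not meromorphic on $\bC$.

$(\mathrm{ii})$ If $\ell\ge3$ and $R$ is not of type $A_1$ or $A_2$, then $L'$ can be taken finite, with $[\cN](x)\ne0$ for all $x>L'$ close to $L'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\mathrm{ii})$]
Sufficiency follows from Theorem~\ref{thm:Barnes} and Lemma~\ref{lem:exist}. For necessity, Proposition~\ref{prop:unique} shows that $\phi_r$ is of Barnes type. Then, for a large even $N$, the derivative $f:=(\log\phi_r)^{(N)}$ is meromorphic on $\bC$. By \eqref{for:fephi}, $(\log S_r)^{(N)}(t)=f(-t)-f(t)$ is meromorphic and odd.

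If $\ell$ is even, this function is also even by \eqref{for:Sprop}, so it vanishes. Hence $\log S_r$ is a polynomial and $\cM$ is rational. Proposition~\ref{prop:jump} (i) forces $R=\emptyset$.

Now let $\ell$ be odd and suppose that \eqref{B} fails, so that Proposition~\ref{prop:jump} (ii) applies. Take an interval slightly to the right of $L$ containing no pole of $(\log S_r)^{(N)}$. The function $\log S_r$ extends across it from both sides, and the two extensions differ by a polynomial. By \eqref{for:Sprop}, $[\cM]$ is a rational function on this interval. Since $(\ell-3)/2$ is an integer, \eqref{for:jumpM} gives $\cN(y)=F(\sqrt{y^2+L^2})$, with $F$ rational, on an interval of small $y>0$. The right side is meromorphic in $\Re y>0$. So $[\cN]$ vanishes on $(L',\infty)$ outside a finite set, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jump}}\label{ssec:jump}

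Several polar hyperplanes of $\mu$ may lie at the same distance from the origin, and their residues may have opposite signs. We exclude cancellation by showing that the sign of a residue is determined by its order of growth.

Let $f=c\prod g_j(\lambda_{\alpha_j})$ be a density with $L(f)<\infty$. Call an index $j$ {\it nearest} if $g_j$ is polar and $b_j|\alpha_j|=L(f)$. For such $j$ put $e_j:=\alpha_j/|\alpha_j|$ and define the residue
\[
 f_j(\nu):=\lim_{y\to L(f)}(L(f)-y)f(iye_j+\nu)\qquad(\nu\in\alpha_j^\perp).
\]
Its spherical mean $\cM_{f_j}$ is taken in $\alpha_j^\perp$.

\begin{lem}\label{lem:jump}
Let $f$ be a density on a space of dimension $q\ge2$, with $\Lambda:=L(f)<\infty$.

$(\mathrm{i})$ For nearest $j$, the function $\cM_{f_j}$ is holomorphic near the imaginary axis. As $k\to+\infty$ we have $\cM_{f_j}(ik)\sim C_jk^{\deg f-N_j}$, where $C_j\in\bR^\times$ has sign $(-1)^{(N_j+1)/2}\sgn f$.

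$(\mathrm{ii})$ For $x>\Lambda$ close to $\Lambda$,
\[
 [\cM_f](x)=4\pi i\,x^{2-q}(x^2-\Lambda^2)^{(q-3)/2}\sum_{j\text{ nearest}}\cM_{f_j}\bigl(\sqrt{x^2-\Lambda^2}\bigr).
\]
\end{lem}
\begin{proof}
By \eqref{for:sign},
\begin{equation}\label{for:res}
 f_j(\nu)=(-1)^{(N_j+1)/2}\frac{c\,|\alpha_j|\,p_j(b_j)}{\pi}\prod_{m\ne j}g_m\bigl((i\Lambda e_j+\nu)_{\alpha_m}\bigr).
\end{equation}
If $g_m$ is polar and $\nu$ is real, the imaginary part of its argument is a constant of modulus less than $\Lambda/|\alpha_m|\le b_m$. Hence $f_j$ is real analytic and $O((1+|\nu|)^{\deg f-N_j})$. For almost every unit vector $\omega\perp\alpha_j$, the product in \eqref{for:res} at $\nu=k\omega$ is asymptotic to a fixed positive multiple of $\prod_{m\ne j}|k\omega_{\alpha_m}|^{N_m}$. Dominated convergence proves (i).

For (ii), take small disjoint spherical caps around the points $\pm e_j$, with $j$ nearest. The integral over their complement is holomorphic near $x=\Lambda$. Opposite caps contribute equally, because $f$ is even. On the cap around $e_j$ write $\omega=\tau e_j+\sqrt{1-\tau^2}\,\omega'$, so that $d\omega=(1-\tau^2)^{(q-3)/2}d\tau\,d\omega'$. There $f(ix\omega)=F(x\omega)/(\Lambda-x\tau)$, where $F$ is holomorphic near $\Lambda e_j$ and $F(\Lambda e_j+\nu)=f_j(i\nu)$. By the Plemelj formula, the jump of $(\Lambda-x\tau)^{-1}$ is $2\pi i/x$ times the Dirac mass at $\tau=\Lambda/x$. This gives the formula.
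\end{proof}

To take a second residue, we must know that the residues of $\mu$ are again densities.

\begin{lem}\label{lem:res}
Let $\ell\ge2$, and let $\beta\in R$ be a positive root with $b_\beta|\beta|=L$. The residue $\mu_\beta$ is a density on $\beta^\perp$ of degree $\deg\mu-N_\beta$ and sign $(-1)^{(N_\beta+1)/2}$. If some root of $R$ is orthogonal to $\beta$, then $L(\mu_\beta)<\infty$.
\end{lem}
\begin{proof}
Put $b:=b_\beta$. Group the other roots of $\Sigma_*$ according to the plane $\Pi$ which they span with $\beta$. Choose a vector $\alpha$ spanning $\Pi\cap\beta^\perp$. The roots in $\Pi$ contribute to \eqref{for:res} a function $g_\Pi(x)$ of $x=\nu_\alpha$, namely the product of their blocks at $\lambda=x\alpha+ib\beta$. The signs of the roots do not matter, since blocks are even. It suffices to show that $g_\Pi$ is a block, and that it is polar if $\Pi\cap\beta^\perp$ meets $R$.

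The system $\Sigma\cap\Pi$, with its multiplicities, belongs to a symmetric space of rank two. We use two facts from the classification (\cite[Ch.~X, Table~VI]{H}). If $\Sigma_*\cap\Pi$ is of type $B_2$ and its short roots have odd multiplicity, then $\Sigma\cap\Pi$ is reduced and its long roots have multiplicity $1$. In type $G_2$, the multiplicities are all $1$ or all $2$. We also use that $\tanh\pi x\,\tanh\pi x'=1$ when $x-x'\in i(\frac12+\bZ)$. There are five cases for $\Sigma_*\cap\Pi$.

\smallskip
{\it Type $A_1\times A_1$.} Take for $\alpha$ the other root. Then $g_\Pi=g_\alpha$.

\smallskip
{\it Type $A_2$.} No root in $\Pi$ is orthogonal to $\beta$, and $b\in\frac12+\bZ$. For a suitable $\alpha$, the other two blocks have arguments $x\pm\frac{ib}2$. So $g_\Pi(x)=P_\beta(x+\frac{ib}2)P_\beta(x-\frac{ib}2)$ is a polynomial block.

\smallskip
{\it Type $B_2$, with $\beta$ long.} Let $\alpha$ be the other long root, and let $\sigma$ be a short root. The short roots give the arguments $x\pm ib$. We claim that
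\[
 g_\Pi(x)=P_\beta(x)P_\sigma(x+ib)P_\sigma(x-ib)\coth\pi\bigl(x-i(b+b_\sigma)\bigr).
\]
If $m_\sigma$ is even, this holds because $b_\sigma\in\bZ$. If $m_\sigma$ is odd, then $b=\frac12$, $b+b_\sigma\in\bZ$, and the trigonometric factor is $\tanh\pi x\coth^2\pi x=\coth\pi x$, as claimed. The associated polynomial $p_\beta(y)p_\sigma(y+b)p_\sigma(y-b)$ is positive at $y=b+b_\sigma$. For $y\in b+b_\sigma+\bZ$, its first factor vanishes if $0\le y<b$, and its last factor vanishes if $b\le y<b+b_\sigma$. So $g_\Pi$ is polar with parameter $b+b_\sigma$.

\smallskip
{\it Type $B_2$, with $\beta$ short.} Let $\alpha$ be the other short root. Here $b\in\frac12+\bZ$, and the long roots have block $x\tanh\pi x$ and arguments $(x\pm ib)/2$. So $g_\Pi(x)=\frac14(x^2+b^2)g_\beta(x)$ is polar with parameter $b+1$.

\smallskip
{\it Type $G_2$.} All blocks equal $x\tanh\pi x$. The root $\beta$ is short, since $b_\beta|\beta|$ is minimal. Let $\alpha$ be the long root orthogonal to $\beta$. The remaining roots $(\alpha\pm\beta)/2$ and $(\alpha\pm3\beta)/2$ give the arguments $\frac{3x}2\pm\frac i4$ and $\frac x2\pm\frac i4$. So $g_\Pi(x)=\frac1{16}(9x^2+\frac14)(x^2+\frac14)x\tanh\pi x$ is polar with parameter $\frac32$.
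\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $\beta$ run over the roots in Lemma~\ref{lem:res}, and put $\cN:=\sum_\beta\cM_{\mu_\beta}$ and $L':=\min_\beta L(\mu_\beta)$. Lemma~\ref{lem:jump} (ii) gives \eqref{for:jumpM}. On the imaginary axis, the term $\cM_{\mu_\beta}$ grows with exponent $\deg\mu-N_\beta$ and has sign $(-1)^{(N_\beta+1)/2}$ at infinity. The terms of largest exponent therefore have the same sign, and $\cN\ne0$.

In a root system other than $A_1$ and $A_2$, every root is orthogonal to some root. So under the hypothesis of (ii) we have $L'<\infty$. Apply Lemma~\ref{lem:jump}, with $q=\ell-1$, to those $\mu_\beta$ for which $L(\mu_\beta)=L'$; the others have no jump near $L'$. Up to a non-vanishing factor, $[\cN](x)$ is the value of $\sum_{\beta,j}\cM_{(\mu_\beta)_j}$ at $\sqrt{x^2-L'^2}$. A term of this sum has exponent $\deg\mu-N_\beta-N_j$ and sign $(-1)^{(N_\beta+N_j+2)/2}$. The sign is again determined by the exponent, so the sum is not identically zero. Being holomorphic near the imaginary axis, it has no zero in a punctured neighborhood of $0$.
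\end{proof}

\section{Milnor-Selberg zeta functions $Z_{\G,r}(t)$}\label{sec:zeta}

\subsection{Analytic properties of $Z_{\G,r}(t)$}

\begin{proof}[Proof of Theorem~\ref{thm:general} $(\mathrm{i})$]
By Lemma~\ref{lem:exist}, $\log\D_{\G,r}$ continues along every path avoiding the points $\pm ir_j$. Near $0$, each branch is $2d_0t^{2r-2}\log t$ plus a holomorphic function of $t^2$. A half turn thus adds $2\pi id_0t^{2r-2}$. Combine this with Proposition~\ref{prop:fe}.
\end{proof}

\begin{prop}\label{prop:mero}
If $Z_{\G,1}$ is meromorphic on $\bC$, then \eqref{A} holds. If $\ell$ is odd and $R=\emptyset$, then $Z_{\G,1}$ is entire and its zeros are exactly the points $\pm ir_j$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:exist}, $\D_{\G,1}$ is entire with zeros $\pm ir_j$. The second claim follows from \eqref{for:phipoly}. If $Z_{\G,1}$ is meromorphic, so is $(\log\phi_1)'$. Then \eqref{for:fephi} shows that $(\log S_1)'(t)=2\pi i^{\ell+1}t^{\ell-1}\cM(t)$ is meromorphic and even. Hence $\ell$ is odd, and Proposition~\ref{prop:jump} (i) gives $\ell=1$ or $R=\emptyset$.
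\end{proof}

\subsection{Euler product expressions of $Z_{\G,r}(t)$}

With $K_\nu$ the modified Bessel function, put
\[
 \cK_\nu(t,y):=\int_0^\infty u^{-\nu-1}e^{-t^2u-y^2/4u}du=2(2t/y)^\nu K_\nu(ty).
\]
For $k\in\bN_0$ this function is elementary at $\nu=k+\frac12$:
\begin{equation}\label{for:half}
 \cK_{k+\frac12}(t,y)=2\sqrt\pi\,e^{-ty}\sum_{m=0}^k\frac{(k+m)!}{m!(k-m)!}\frac{(2t)^{k-m}}{y^{k+m+1}}.
\end{equation}
Let $I_\g(t):=\int_0^\infty u^{-r}e^{-t^2u}O_\g(u)du$. By \eqref{for:Bismut}, for large $t$,
\begin{equation}\label{for:local}
 I_\g(t)=\frac{v_\g}{(4\pi)^{z_\g/2}}\int_{\mf k(\g)}J_\g(Y)\,\cK_{r-1+z_\g/2}\Bigl(\sqrt{t^2+\kappa},\sqrt{l_\g^2+|Y|^2}\Bigr)dY.
\end{equation}
A class $P\ne1$ is primitive if it is not a proper power. For $\g\ne1$, let $\varrho(\g)$ be the number of pairs $(P,k)$ with $P$ primitive, $k\in\bN$ and $P^k=[\g]$. Since $l_{P^k}=kl_P$, this number is finite and positive. In rank one it equals $1$. The following is the precise form of Theorem~\ref{thm:general} (ii).

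\begin{thm}\label{thm:Euler}
Each $I_\g$ extends holomorphically to $\Re t>\rho_0$, and there
\begin{equation}\label{for:Euler}
 Z_{\G,r}(t)=\prod_{P\text{ primitive}}\exp\Bigl((-1)^r(r-1)!\sum_{k=1}^\infty\frac{I_{P^k}(t)}{\varrho(P^k)}\Bigr).
\end{equation}
The series $\sum_{[\g]\ne1}|I_\g(t)|$ converges locally uniformly for $\Re t>\rho_0$ and diverges for $0<t<\rho_0$.
\end{thm}
\begin{proof}
For an even Schwartz function $f$ on $\bR$, the operator $\int f(s)\cos(s\sqrt{\Delta-\rho_0^2})ds$ on $X$ has kernel $W_f(x,y)=\int\hat f(|\lambda|)\varphi_\lambda(x,y)\mu(\lambda)d\lambda$. Since $|\varphi_\lambda|\le\varphi_0$,
\begin{equation}\label{for:W}
 |W_f(x,y)|\le C\varphi_0(x,y)\sum_{k\le n+1}\|f^{(k)}\|_{L^1}.
\end{equation}
We have $H_u=W_{f_u}$ for $f_u(s):=(4\pi u)^{-1/2}e^{-s^2/4u}$. Choose $\e>0$ with $l_\g\ge2\e$ for all $\g\ne1$. Fix a smooth $\chi$ equal to $0$ on $(-\infty,-\e]$ and to $1$ on $[-\e/2,\infty)$. For $d=d(x,y)\ge2\e$ put $\chi_d(s):=\chi(|s|-d)$. Finite propagation speed gives $H_u(x,y)=W_{\chi_df_u}(x,y)$. Hence, for $t>0$,
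\[
 \int_0^\infty u^{-r}e^{-t^2u}H_u(x,y)du=W_f(x,y),\qquad f(s):=\frac{\chi_d(s)}{2\sqrt\pi}\cK_{r-\frac12}(t,|s|),
\]
the interchange of integrals being justified by \eqref{for:W}. By \eqref{for:half} and \eqref{for:W}, the right side is holomorphic in $\Re t>0$ and is bounded by $Ce^{-d\,\Re t}\varphi_0(x,y)$, locally uniformly in $t$.

The balls of radius $\e$ around the points $\g x$ are disjoint. By Harnack's inequality for $\varphi_0$, it follows that $\sum_\g e^{-\sigma d(x,\g x)}\varphi_0(x,\g x)\le C\int_Xe^{-\sigma d(x,y)}\varphi_0(x,y)dy$. In polar coordinates, with $a$ in the positive chamber, $\varphi_0\le C(1+|a|)^Ne^{-\rho(a)}$ and the volume density is $O(e^{2\rho(a)})$. So the integral is finite for $\sigma>\rho_0$. Integrating over $\G\backslash X$ and unfolding as in \eqref{for:trace}, we obtain the holomorphy and the convergence. Formula \eqref{for:Euler} is a rearrangement of \eqref{for:logZ}. The divergence follows from $O_\g>0$ and $\theta(u)\sim e^{\rho_0^2u}$.
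\end{proof}

\subsection{Euler products of Dirichlet type}

\begin{thm}\label{thm:Dir}
The function $Z_{\G,r}$ is of Dirichlet type if and only if \eqref{A} holds.
\end{thm}

We prepare three lemmas. Let $\mf h_0\supset\mf a$ be a Cartan subalgebra. Complex conjugation permutes the $m_\alpha$ roots of $\mf h_0$ which restrict to $\alpha\in\Sigma$, and it can fix only the real one. So $\mf h_0$ has a real root if and only if $R\ne\emptyset$. If $R=\emptyset$, all Cartan subalgebras are conjugate to $\mf h_0$. If $R\neq\emptyset$, a Cayley transform produces one whose split part has dimension $\ell-1$ (\cite[Ch.~VI]{Kn}).

\begin{lem}\label{lem:elem}
Under \eqref{A}, for $\g\ne1$ we have $O_\g(u)=u^{-\ell/2}e^{-l_\g^2/4u}Q_\g(1/u)$, where $Q_\g$ is a polynomial of degree at most $\dim G$.
\end{lem}
\begin{proof}
For $g=me^a$ with $m\in M$ and $a\in\mf a$, put $\delta(g):=|\det(1-\Ad g)|_{\mf g/(\mf m+\mf a)}|^{1/2}$. If $\delta(g)\ne0$, the orbital integral of a $K$-biinvariant function at $g$ is $\delta(g)^{-1}$ times its Abel transform at $a$ (\cite{GV}). The Abel transform of the heat kernel is $(4\pi u)^{-\ell/2}e^{-|a|^2/4u}$. For $\ell=1$ this applies to every class $P^k$ and gives the familiar formula
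\begin{equation}\label{for:rankone}
 O_{P^k}(u)=\frac{l_P}{\delta(P^k)}\frac{e^{-(kl_P)^2/4u}}{\sqrt{4\pi u}}.
\end{equation}

Let $R=\emptyset$. We use Harish-Chandra's limit formula (\cite{HC}, see also \cite{BS}). Let $\mf h$ be a maximally compact Cartan subalgebra of $\mf z(\g)$, and let $\Phi_f$ be the regular orbital integral of a Schwartz function $f$, multiplied by the Weyl denominator. The formula says that the orbital integral of $f$ at $\g$ is a constant, independent of $f$, times $\lim_{Y\to0}\p(\varpi)\Phi_f(\g e^Y)$. Here $Y\in\mf h$, and $\p(\varpi)$ is the product of the derivatives along the positive roots of $\mf z(\g)$.

After conjugation we have $\mf h=\mf h_0$, and then $\g\in M\exp\mf a$. For the heat kernel, $\Phi_f(me^a)$ is a constant times the Weyl denominator of $M$ at $m$ times $u^{-\ell/2}e^{-|a|^2/4u}$. This function is smooth, and applying $\p(\varpi)$ at $\g$ gives the stated form.
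\end{proof}

\begin{lem}\label{lem:even}
If \eqref{A} fails, then $n_\g$ is even for some $\g\in\G\setminus\{1\}$.
\end{lem}
\begin{proof}
Either $\ell$ is even, or $\ell\ge3$ is odd and $R\ne\emptyset$. In both cases there is a Cartan subalgebra $\mf h$ whose split part $\mf b$ has positive even dimension. By a theorem of Prasad and Raghunathan (\cite[Theorem~2.8]{PR}), every Cartan subgroup of $G$ has a conjugate in which its intersection with $\G$ is co-compact. Replacing $\G$ by a conjugate, we may assume this for the Cartan subgroup $H=(H\cap K)\exp\mf b$ with Lie algebra $\mf h=\mf t\oplus\mf b$, where $\mf t\subset\mf k$ and $\mf b\subset\mf p$.

The projection of $\G\cap H$ to $\mf b$ is a lattice. So we can choose $\g=e^ak^{-1}\in\G\cap H$ with $a$ outside the kernels of all non-zero weights of $\mf b$ on $\mf g$. Then $\g\neq1$, and $\mf z(\g)$ contains $\mf h$ and centralizes $\mf b$. A vector of $\mf p(\g)$ fixed by the torus $\exp\mf t$ centralizes $\mf h$, and hence lies in $\mf b$. Non-trivial irreducible real representations of a torus have dimension two. Therefore $n_\g\equiv\dim\mf b\equiv0\pmod 2$.
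\end{proof}

Let $\cQ$ be the set of functions of $u>0$ of the form
\[
 q(u)=(4\pi u)^{-d/2}\int_{\bR^d}J(Y)e^{-|Y|^2/4u}dY,
\]
where $d\in\bN_0$ and $J$ is real analytic on $\bR^d$ with at most exponential growth.

\begin{lem}\label{lem:quasi}
The set $\cQ$ is an algebra containing $u$ and $e^{-\kappa u}$. Each $q\in\cQ$ has an asymptotic expansion in integral powers of $u$ as $u\downarrow0$. If the expansion vanishes, then $q=0$.
\end{lem}
\begin{proof}
Sums and products are obtained from $J_1(Y_1)+J_2(Y_2)$ and $J_1(Y_1)J_2(Y_2)$. The functions $y^2/2$ and $\cos(\sqrt\kappa y)$ on $\bR$ give $u$ and $e^{-\kappa u}$. We may assume $d\geq1$. The mean $j(x)$ of $J(x\omega)$ over $|\omega|=1$ is an even real analytic function on $\bR$, and $q(u)$ is a positive multiple of $\int_0^\infty j(\sqrt ux)x^{d-1}e^{-x^2/4}dx$. So $q$ has an expansion whose coefficient of $u^k$ is a positive multiple of $j^{(2k)}(0)$. If all of these vanish, then $j=0$.
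\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dir}]
Assume \eqref{A}. Since $\ell$ is odd, Lemma~\ref{lem:elem} and \eqref{for:half} give $I_\g(t)=e^{-tl_\g}\sum_{j=0}^Na_{j,\g}t^j$, with $N$ independent of $\g$. Given $\sigma>\rho_0$, choose distinct $t_0,\ldots,t_N\in(\rho_0,\sigma)$. Lagrange interpolation yields $|a_{j,\g}|e^{-\sigma l_\g}\le C\sum_mI_\g(t_m)$. By Theorem~\ref{thm:Euler}, each series $\sum_{[\g]}a_{j,\g}e^{-tl_\g}$ converges absolutely for $\Re t>\rho_0$. So $Z_{\G,r}$ is of Dirichlet type.

Conversely, let $Z_{\G,r}$ be given by \eqref{def:Dir}. Differentiating $e^{-ty}/t=\int_0^\infty e^{-t^2u}(\pi u)^{-1/2}e^{-y^2/4u}du$ in $y$, we get
\[
 t^je^{-ty}=\int_0^\infty e^{-t^2u}(-\p_y)^{j+1}\frac{e^{-y^2/4u}}{\sqrt{\pi u}}\,du.
\]
For $y\ge y_1$ and any $0<\eta<1$, the derivative in the integrand is $O(u^{-1/2}e^{-\eta y^2/4u})$, uniformly in $y$ and $u$. We may therefore sum under the integral sign for large $t$. By \eqref{for:logZ} and the uniqueness of the Laplace transform,
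\[
 \sum_{[\g]\ne1}O_\g(u)=u^{1/2}\sum_kE_k(u)e^{-y_k^2/4u},\qquad E_k\in\bC[u,u^{-1}],
\]
and the tails of the right side satisfy the same estimate as in \eqref{for:tail}.

By \eqref{for:Bismut} and Lemma~\ref{lem:quasi}, $O_\g(u)\in u^{-n_\g/2}e^{-l_\g^2/4u}\cQ$. Move all terms to the left and collect them according to the points $y$ of the discrete set $\{l_\g\}\cup\{y_k\}$. The result is
\[
 \sum_ye^{-y^2/4u}\bigl(A_y(u)+u^{1/2}B_y(u)\bigr)=0,\qquad A_y,B_y\in\cQ[u^{-1}],
\]
where
\begin{equation}\label{for:Ay}
 e^{-y^2/4u}A_y(u)=\sum_{l_\g=y,\ n_\g\text{ even}}O_\g(u).
\end{equation}
We show by induction on $y$ that $A_y=B_y=0$. If this holds at all smaller points, the tail estimates show that $A_y+u^{1/2}B_y$ is exponentially small as $u\downarrow0$. The two summands have expansions in integral and in half-odd powers of $u$, respectively. So both expansions vanish, and Lemma~\ref{lem:quasi} completes the induction. Every term in \eqref{for:Ay} is positive. Hence $n_\g$ is odd for all $\g\ne1$, and Lemma~\ref{lem:even} gives \eqref{A}.
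\end{proof}

\begin{example}\label{ex:rankone}
Let $\ell=1$, and define poly-Selberg zeta functions by
\[
 \log Z^{(m)}_\G(t):=-\sum_P\sum_{k\ge1}\frac{l_P\,e^{-tkl_P}}{\delta(P^k)(kl_P)^m}.
\]
By \eqref{for:rankone} and \eqref{for:half}, the formula of \cite{KWY} holds with the same exponents:
\[
 \log Z_{\G,r}(t)=(-1)^{r-1}(r-1)!\sum_{m=0}^{r-1}\frac{(r-1+m)!}{m!(r-1-m)!}(2t)^{r-1-m}\log Z_\G^{(r+m)}(t).
\]
In particular $Z_{\G,1}$ is the Selberg zeta function, which is meromorphic on $\bC$ (\cite{BO}).
\end{example}

\begin{example}
Let $G$ be a complex group. Then $\mf p=i\mf k$ and $\kappa=0$, and $J_\g$ is the constant $|\det(1-\Ad\g)|_{\mf g/\mf z(\g)}|^{-1/2}$, the determinant being taken over $\bR$. For odd $\ell$ we obtain
\begin{align*}
 \log\phi_r(t)&=(-1)^r(r-1)!\,(4\pi)^{-n/2}\,\G\bigl(1-r-\tfrac n2\bigr)t^{n+2r-2},\\
 \log Z_{\G,r}(t)&=(-1)^r(r-1)!\sum_{[\g]\ne1}\frac{v_\g J_\g}{(4\pi)^{n_\g/2}}\,\cK_{r-1+n_\g/2}(t,l_\g).
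\end{align*}
Here all $n_\g$ are odd, so \eqref{for:half} applies to every term. At depth one the functional equation is $Z_{\G,1}(-t)=\phi_1(t)^{2V}Z_{\G,1}(t)$.
\end{example}

It remains to collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\mathrm{i})$ and Theorem~\ref{thm:general} $(\mathrm{iii})$]
Condition \eqref{A} implies \eqref{B}. So under \eqref{A}, Theorems~\ref{thm:Barnes} and~\ref{thm:Dir} show that \eqref{def:phi} is a factorization of the required kind. Conversely, a function of Dirichlet type is $1+O(e^{-ct})$ for some $c>0$. By Proposition~\ref{prop:unique}, any factorization as in Theorem~\ref{thm:main} (i) coincides with \eqref{def:phi}, and Theorem~\ref{thm:Dir} gives \eqref{A}. The assertion about meromorphy follows from Proposition~\ref{prop:mero} and Example~\ref{ex:rankone}.
\end{proof}

\begin{thebibliography}{KWY}
\bibitem[B]{B} J.-M. Bismut: Hypoelliptic Laplacian and Orbital Integrals, Ann. of Math. Studies {\bf 177}, Princeton Univ. Press, 2011.
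\bibitem[BS]{BS} J.-M. Bismut and S. Shen: Geometric orbital integrals and the center of the enveloping algebra, arXiv:1910.11731.
\bibitem[BO]{BO} U. Bunke and M. Olbrich: Selberg Zeta and Theta Functions, Akademie Verlag, Berlin, 1995.
\bibitem[D1]{D1} A. Deitmar: Regularized and $L^2$-determinants, arXiv:dg-ga/9511009.
\bibitem[D2]{D2} A. Deitmar: Geometric zeta-functions of locally symmetric spaces, arXiv:dg-ga/9511006.
\bibitem[DP]{DP} E. D'Hoker and D.H. Phong: On determinants of Laplacians on Riemann surfaces, {\it Commun. Math. Phys.} {\bf 104} (1986), 537--545.
\bibitem[FJS]{FJS} J.S. Friedman, J. Jorgenson and L. Smajlovi\'c: The determinant of the Lax-Phillips scattering operator, arXiv:1603.07613.
\bibitem[G]{G} R. Gangolli: Zeta functions of Selberg's type for compact space forms of symmetric spaces of rank one, {\it Illinois J. Math.} {\bf 21} (1977), 1--41.
\bibitem[GV]{GV} R. Gangolli and V.S. Varadarajan: Harmonic Analysis of Spherical Functions on Real Reductive Groups, Springer, 1988.
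\bibitem[HC]{HC} Harish-Chandra: Discrete series for semisimple Lie groups II, {\it Acta Math.} {\bf 116} (1966), 1--111.
\bibitem[H]{H} S. Helgason: Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.
\bibitem[HPP]{HPP} J. Hilgert, A. Pasquale and T. Przebinda: Resonances for the Laplacian: the cases $BC_2$ and $C_2$ (except $SO_0(p,2)$ with $p>2$ odd), arXiv:1511.00488.
\bibitem[Kn]{Kn} A.W. Knapp: Lie Groups Beyond an Introduction, 2nd ed., Birkh\"auser, 2002.
\bibitem[Ku]{Ku} N. Kurokawa: Gamma factors and Plancherel measures, {\it Proc. Japan Acad. Ser. A} {\bf 68} (1992), 256--260.
\bibitem[KWY]{KWY} N. Kurokawa, M. Wakayama and Y. Yamasaki: Milnor-Selberg zeta functions and zeta regularizations, arXiv:1011.3093.
\bibitem[MV]{MV} R. Mazzeo and A. Vasy: Analytic continuation of the resolvent of the Laplacian on symmetric spaces of noncompact type, arXiv:math/0308043.
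\bibitem[M]{M} J. Milnor: On polylogarithms, Hurwitz zeta functions, and the Kubert identities, {\it Enseign. Math.} {\bf 29} (1983), 281--322.
\bibitem[MS]{MS} H. Moscovici and R.J. Stanton: $R$-torsion and zeta functions for locally symmetric manifolds, {\it Invent. Math.} {\bf 105} (1991), 185--216.
\bibitem[OS]{OS} G. \'Olafsson and H. Schlichtkrull: Wave propagation on Riemannian symmetric spaces, {\it J. Funct. Anal.} {\bf 107} (1992), 270--278.
\bibitem[PR]{PR} G. Prasad and M.S. Raghunathan: Cartan subgroups and lattices in semi-simple groups, {\it Ann. of Math.} {\bf 96} (1972), 296--317.
\bibitem[Sa]{Sa} P. Sarnak: Determinants of Laplacians, {\it Commun. Math. Phys.} {\bf 110} (1987), 113--120.
\bibitem[Sh]{Sh} S. Shen: Analytic torsion, dynamical zeta functions, and the Fried conjecture, arXiv:1602.00664.
\bibitem[St]{St} A. Strohmaier: Analytic continuation of resolvent kernels on noncompact symmetric spaces, arXiv:math/0310395.
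\bibitem[V]{V} A. Voros: Spectral functions, special functions and the Selberg zeta function, {\it Commun. Math. Phys.} {\bf 110} (1987), 439--465.
\bibitem[Y]{Y} Y. Yamasaki: Factorization formulas for higher depth determinants of the Laplacian on the $n$-sphere, arXiv:1011.3095.
\end{thebibliography}
\end{document}
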